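\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\QRH}{\mathrm{QRH}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Simple group schemes over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tate's question asks whether $\Z/p$ and $\mu_p$ are the only simple finite flat
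commutative group schemes of period $p$ over $\Z$. We show that, modulo its
centre, the Galois group of any other one is almost simple, with socle of order
divisible by $p$. So the answer is affirmative whenever the Galois group is
$p$-solvable. We then settle the case $p=23$, using the zero-free half-plane
$\Re s>7/8$ for Dedekind zeta functions in place of the generalized Riemann
hypothesis.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Basic notation}\label{S0.1}

Throughout, $p$ is an odd prime, $k$ is an algebraic closure of $\F_p$, and
$\omega$ is the cyclotomic character modulo $p$. A \emph{group scheme} means a
finite flat commutative group scheme of $p$-power order.

Let $G$ be a simple group scheme over $\Z$. It is killed by $p$, and
$G(\bar\Q)$ is a simple Galois module, unramified outside $p$. The endomorphisms
of this module form a finite field $\F$, which we embed in $k$. Put
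$$V=G(\bar\Q)\otimes_{\F}k,\qquad d=\dim_kV.$$
Let $\Gamma\subset\GL(V)$ be the image of $\Gal(\bar\Q/\Q)$. It acts irreducibly,
so its centre $Z$ consists of scalars. We call $G$ \emph{exotic} if it is
isomorphic neither to $\Z/p$ nor to $\mu_p$.

\subsection{Tate's question}\label{S0.2}

Group schemes over $p$-adic valuation rings are well understood; see \cite{Ab2}
for an explicit treatment of period $2$. One of the problems that led to this
local theory is global and remains open. Tate \cite{Ta} asked whether every
$p$-divisible group over $\Z$ is a product of copies of $\Q_p/\Z_p$ and
$\mu_{p^\infty}$. The corresponding question for finite group schemes is whether
exotic $G$ exist.

There are none of prime order, by Tate and Oort \cite{TO}. There are none for
$p\leqslant17$, by Fontaine \cite{Fo}; see also Abrashkin \cite{Ab0,Ab1}. Their
method plays an upper bound for ramification against Odlyzko's lower bounds for
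discriminants. Demb\'el\'e and Schoof \cite{DS} extended it to $p=19$, and to
$p\leqslant37$ under the generalized Riemann hypothesis. The case $d=2$ is
excluded for every $p$ by a theorem of Khare and Wintenberger \cite{KW}.

The classical unconditional method stops at $p=19$. For $p=23$ it has to exclude
fields of root discriminant up to $23^{23/22}=26.52\ldots$, whereas the
unconditional Odlyzko bounds tend to $4\pi e^{\gamma}=22.38\ldots$

\subsection{Main results}\label{S0.3}

The first theorem has no analytic hypothesis and allows $G$ to have any order.

\begin{Thm}\label{T0.1}
Suppose $p\geqslant11$ and $G$ is exotic. Then $d\geqslant3$, and there is a
non-abelian simple group $S$ such that:

{\rm a)} $S\subset\Gamma/Z\subset\Aut(S)$, and the preimage of $S$ in $\Gamma$
acts irreducibly on $V$;

{\rm b)} $p$ divides $|S|$;

{\rm c)} $S$ is not isomorphic to $\PSL_2(\F_p)$.
\end{Thm}

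For $1/2\leqslant\theta<1$, consider the following statement.
\medskip

$\QRH(\theta)$: \emph{the Dedekind zeta function of every number field has no
zeros with $\Re s>\theta$.}
\medskip

The half-plane $\Re s>7/8$ was obtained in \cite{OAI} for Dirichlet
$L$-functions and for finite-order Hecke $L$-functions over $\Q(\sqrt{-3})$.
Cureton and Thorner \cite[Theorem 1.1]{CT} prove $\QRH(31/32)$. Liu improves
the boundary of \cite{OAI} in \cite{Li1}, and treats arbitrary number fields in
\cite[Theorem 17.1]{Li2}; this is our source for $\QRH(7/8)$. These preprints
are very recent. We have checked neither their proofs nor the numerical value of
the boundary in \cite{Li2}, so we keep the analytic input visible in the
statement.

\begin{Thm}\label{T0.2}
Let $p=23$.

{\rm a)} $\QRH(31/32)$ implies that no exotic group scheme has a tamely ramified
field of points.

{\rm b)} $\QRH(7/8)$ implies that $\Z/23$ and $\mu_{23}$ are the only simple
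group schemes over $\Z$.
\end{Thm}

A finite group is \emph{$p$-solvable} if none of its non-abelian composition
factors has order divisible by $p$.

\begin{Cor}\label{C0.3}
Let $H$ be a group scheme or a $p$-divisible group over $\Z$. Assume that the
Galois group of the field generated by the points of order $p$ of $H$ is
$p$-solvable, or else that $p=23$ and $\QRH(7/8)$ holds. Then $H$ is the product
of a constant group and a diagonalizable group. In the $p$-divisible case,
$$H\simeq(\Q_p/\Z_p)^a\times(\mu_{p^\infty})^b.$$
\end{Cor}

These results fall short of answering Tate's question. For $p\geqslant29$ they
do not exclude the natural candidates, in which $S$ is a classical group of rank
at least $2$ in characteristic $p$.

\subsection{Outline of the method}

The ramification bound shows that $\Gamma$ is generated by the conjugates of one
element $\tau$ of order prime to $p$. By Raynaud's theorem, the eigenvalues of
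$\tau$, lifted to the unit circle, lie in an arc of angle $2\pi/(p-1)$. Such an
element cannot permute the summands of a direct sum in $V$ or in $\End(V)$. On
the other hand, $\tau$ is conjugate to $\tau^p$, so each non-trivial tensor
factor of $V$ uses up almost the whole arc. These facts are proved in Section
\ref{S1}.

Section \ref{S2} deduces Theorem \ref{T0.1}. The group-theoretic tools are
classical: Clifford theory, and the commutator argument of Bieberbach and
Frobenius from the proof of Jordan's theorem. Restricting a Galois image by its
tame inertia weights goes back to Serre \cite{Se1}.

In Section \ref{S3} we apply the explicit formula as in \cite{Po}, with a test
function between those used with and without the Riemann hypothesis. The
resulting degree bound is $550000$. Theorem \ref{T0.1} excludes every field in
this range without any computation of class groups.

\section{The inertia element}\label{S1}

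In Sections \ref{S1} and \ref{S2}, $p\geqslant11$ and $G$ is a simple group
scheme over $\Z$. Put $\varepsilon=1/(p-1)$.

\subsection{Local input}\label{S1.1}

Let $I_p$ be an inertia group at $p$. For $m$ prime to $p$, let
$\chi_m:I_p\to\mu_m(k)$ be the character given by the action on $p^{1/m}$. Thus
$\chi_{p-1}=\omega|_{I_p}$. We use two theorems about a group scheme $H$ over
$\Z_p$ killed by $p$.
\medskip

$\bullet$ (Raynaud \cite[3.4.4]{Ra}.) The Jordan--H\"older factors of the
$I_p$-module $H(\bar\Q_p)\otimes_{\F_p}k$ are characters
$\chi_{p^f-1}^{a_0+a_1p+\dots+a_{f-1}p^{f-1}}$ with all $a_i\in\{0,1\}$.
\medskip

$\bullet$ (Fontaine \cite[Th\'eor\`eme A]{Fo}.) In Serre's upper numbering,
$I_p^v$ acts trivially on $H(\bar\Q_p)$ for $v>\varepsilon$. The different of
the field of points has valuation less than $1+\varepsilon$, where $p$ has
valuation $1$.

\subsection{Construction of $\tau$}\label{S1.2}

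Fix an isomorphism $\iota:k^*\to\Z_{(p)}/\Z\subset\R/\Z$. By the \emph{spectrum}
of an invertible operator on a finite-dimensional $k$-vector space we mean the
image under $\iota$ of its set of eigenvalues.

Choose $t\in I_p$ with $\iota(\chi_m(t))=1/m$ for all $m$ prime to $p$. It
generates the tame quotient of $I_p$ topologically. Let $I$ be the image of
$I_p$ in $\Gamma$, and write $I=P\rtimes C$, with $P$ a $p$-group and $C$ cyclic
of order prime to $p$. Let $\tau$ be the generator of $C$ having the same image
as $t$ in $I/P$.

\begin{Prop}\label{P1.1}
{\rm a)} The spectrum of $\tau$ on $V$ lies in $[0,\varepsilon]$.

{\rm b)} $\tau$ is conjugate to $\tau^p$ in $\Gamma$.

{\rm c)} $\Gamma$ is generated by the conjugates of $\tau$.
\end{Prop}

\begin{proof}
a) The module $V$ is a direct summand of $G(\bar\Q)\otimes_{\F_p}k$. By
Raynaud's theorem its spectrum consists of numbers
$(\sum_ia_ip^i)/(p^f-1)$, and these lie between $0$ and $\varepsilon$.

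b) Let $\phi\in\Gamma$ be a Frobenius element normalizing $I$. Then
$\phi\tau\phi^{-1}$ lies in $\tau^pP$ and generates a complement to $P$ in $I$.
All such complements are conjugate under $P$, and the claim follows.

c) The quotient of $I$ by the normal closure of $\tau$ in $I$ is a $p$-group. If
it were non-trivial, $I$ would have a quotient of order $p$. The ramification
break of a cyclic extension of $\Q_p^{\rm ur}$ of degree $p$ is a positive
integer. This contradicts Fontaine's bound, because $\varepsilon<1$.

So the normal closure of $\tau$ in $\Gamma$ contains all conjugates of $I$. Its
fixed field is unramified at every prime, and equals $\Q$ by Minkowski's
theorem.
\end{proof}

\subsection{Direct sums and tensor products}\label{S1.3}

\begin{Lem}\label{L1.2}
Let $U$ be a subquotient of the $\Gamma$-module $V$ or $\End(V)$. Suppose
$U=\bigoplus_iU_i$ with all $U_i\ne0$, and $\Gamma$ permutes the $U_i$. Then
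every $U_i$ is stable under $\Gamma$.
\end{Lem}

\begin{proof}
The spectrum of $\tau$ on $U$ lies in $[-\varepsilon,\varepsilon]$, an arc of
length less than $1/2$. Suppose $\tau$ permutes $m>1$ of the summands
cyclically. Then $m$ is prime to $p$, and the spectrum of $\tau$ on the sum of
these summands is invariant under translation by $1/m$. An arc containing such a
set has length at least $1-1/m\geqslant1/2$. So $\tau$ fixes every summand, and
Proposition \ref{P1.1}c) completes the proof.
\end{proof}

Let $\Gamma\to\PGL(W)$ be a projective representation over $k$. Denote by $E(W)$
the spectrum of $\tau$ on $\End(W)$. It is the set of differences of elements of
the spectrum of any lift of $\tau$ to $\GL(W)$. Hence
$$0\in E(W)=-E(W),\qquad E(W\otimes W')=E(W)+E(W').$$

\begin{Lem}\label{L1.3}
Let $W_1,W_2$ be non-trivial projective representations of $\Gamma$. Then
$E(W_1)+E(W_2)$ is not contained in $[-\varepsilon,\varepsilon]$.
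\end{Lem}

\begin{proof}
Suppose it is. Then each $E(W_i)$ lies in $[-\varepsilon,\varepsilon]$. Let
$x_i$ be its largest element. By Proposition \ref{P1.1}c), $\tau$ has
non-trivial image in $\PGL(W_i)$. This image is semisimple, so $x_i>0$.

By Proposition \ref{P1.1}b), the class of $px_i$ lies in
$E(W_i)\subset[-x_i,x_i]$. As $px_i>x_i$, this forces $px_i\geqslant1-x_i$, that
is, $x_i\geqslant1/(p+1)$. Therefore
$$\varepsilon<\frac2{p+1}\leqslant x_1+x_2\leqslant2\varepsilon<1-\varepsilon,$$
which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T0.1}}\label{S2}

From now on $G$ is exotic.

\subsection{The cases $d\leqslant2$}\label{S2.1}

By the Kronecker--Weber theorem, $\det V=\omega^j$ for some $j$.

If $d=1$, then $j\varepsilon\in[0,\varepsilon]$ in $\R/\Z$, so $V$ is $1$ or
$\omega$. Then $G$ has order $p$ and is not exotic, by \cite{TO}.

Suppose $d=2$. The element $\tau$ is not scalar, by Proposition \ref{P1.1}c). So
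its spectrum consists of two distinct numbers $x_1,x_2\in[0,\varepsilon]$. We
have $0<x_1+x_2<2\varepsilon$ and $x_1+x_2\equiv j\varepsilon\bmod\Z$. Hence
$\det V=\omega$. Thus $V$ is odd, irreducible, unramified outside $p$ and finite
at $p$, and its Serre weight is $2$ by \cite[Proposition 4]{Se2}. By \cite{KW},
there is no odd irreducible representation of level $1$ and weight $2$.

So $d\geqslant3$. In particular $\Gamma\ne Z$, and $\tau\notin Z$.

\subsection{Normal subgroups}\label{S2.2}

By Clifford's theorem and Lemma \ref{L1.2}, the restriction of $V$ to any normal
subgroup of $\Gamma$ is semisimple and isotypic. In particular,
\begin{equation}\label{E2.1}
\text{every abelian normal subgroup of $\Gamma$ lies in $Z$.}
\end{equation}
Let $N/Z$ be a minimal normal subgroup of $\Gamma/Z$.

\begin{Lem}\label{L2.1}
The group $N/Z$ is not abelian.
\end{Lem}

\begin{proof}
Suppose it is. The centre of $N$ equals $Z$, by \eqref{E2.1}. So the characters
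$y\mapsto yxy^{-1}x^{-1}$ of $N$ are distinct for distinct $x\in N/Z$. The line
$kx\subset\End(V)$ is an eigenline for $N$ with this character. Hence the sum of
these lines is direct.

The group $\Gamma$ permutes the lines, so it fixes each of them by Lemma
\ref{L1.2}. Then $\langle x,Z\rangle$ is an abelian normal subgroup of $\Gamma$
for every $x\in N$. By \eqref{E2.1} we get $N=Z$, a contradiction.
\end{proof}

Thus $N/Z=S_1\times\dots\times S_m$, where the $S_i$ are non-abelian simple
groups permuted transitively by $\Gamma$. Let $N_i$ be the derived group of the
preimage of $S_i$ in $\Gamma$. The groups $N_i$ are perfect and commute modulo
$Z$, so they commute. Since $V|_N$ is isotypic,
$$V=V_1\otimes\dots\otimes V_m\otimes V',$$
where $N_i$ acts irreducibly on $V_i$ and trivially on the other factors.

The span of $N_i$ in $\End(V)$ is $\End(V_i)$. The subspaces $\End(V_i)/k$ of
$\End(V)/k$ are non-zero, their sum is direct, and $\Gamma$ permutes them
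transitively. Lemma \ref{L1.2} gives $m=1$. Put $S=S_1$.

Now $\Gamma$ normalizes $\End(V_1)$ and its commutant $\End(V')$. So it acts
projectively, and irreducibly, on $V_1$ and on $V'$. We have
$$E(V_1)+E(V')=E(V)\subset[-\varepsilon,\varepsilon].$$
By Lemma \ref{L1.3}, $\dim V'=1$. Therefore $N_1$ acts irreducibly on $V$.

An element of $\Gamma$ that centralizes $S$ also centralizes the perfect group
$N_1$, and so is scalar. Hence $\Gamma/Z$ embeds in $\Aut(S)$. This proves
part a).

\subsection{The order of $S$}\label{S2.3}

The next lemma is the argument of Bieberbach and Frobenius. We write $\|\ \|$
for the operator norm.

\begin{Lem}\label{L2.2}
Let $x,y$ be unitary matrices which are scalar multiples of elements of one
finite group of unitary matrices. If $\|x-1\|<1/2$ and $\|y-1\|<1/2$, then $x$
and $y$ commute.
\end{Lem}

\begin{proof}
Put $y_0=y$ and $y_{n+1}=xy_nx^{-1}y_n^{-1}$. Then
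$$\|y_{n+1}-1\|\leqslant2\|x-1\|\,\|y_n-1\|.$$
For $n\geqslant1$ the $y_n$ lie in the finite group, so $y_n=1$ for large $n$.
It is enough to show that $y_{n+2}=1$ implies $y_{n+1}=1$.

If $y_{n+2}=1$, then $x$ commutes with $y_nxy_n^{-1}$. So every eigenspace
$U_\lambda$ of $x$ is the sum of the subspaces $U_\lambda\cap y_nU_\mu$. For
$\mu\ne\lambda$ this subspace is zero, because $U_\lambda\perp U_\mu$ and
$\|y_n-1\|<1$. Thus $y_nU_\lambda=U_\lambda$ for all $\lambda$, and $y_{n+1}=1$.
\end{proof}

Suppose $p$ does not divide $|S|$. Then $\Gamma_0=N\langle\tau\rangle$ has order
prime to $p$. So $V|_{\Gamma_0}$ lifts to a faithful unitary representation, in
which each eigenvalue $\lambda$ is replaced by $\exp(2\pi i\,\iota(\lambda))$.
For every $\Gamma_0$-conjugate $\tau'$ of $\tau$,
$$\|e^{-\pi i\varepsilon}\tau'-1\|\leqslant\pi\varepsilon<1/2.$$
By Lemma \ref{L2.2} these conjugates generate an abelian normal subgroup $B$ of
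$\Gamma_0$. Since $N/Z$ is non-abelian and simple, $[B,N]\subset B\cap N\subset Z$.
So $\tau$ centralizes $S$, and $\tau\in Z$ by part a). This contradiction proves
part b).

\subsection{The group $\PSL_2(\F_p)$}\label{S2.4}

Suppose $S=\PSL_2(\F_p)$. Then $N_1$ is a quotient of $\SL_2(\F_p)$. Its
irreducible module $V$ is $\Sym^{d-1}W$, where $W=k^2$ is the standard module.

We have $\Gamma/Z\subset\Aut(S)=\PGL_2(\F_p)$, which makes $W$ a non-trivial
projective representation of $\Gamma$. By Schur's lemma, $V$ and $\Sym^{d-1}W$
agree as projective representations of $\Gamma$. If $E(W)=\{0,\pm x\}$, then
$E(V)=\{jx\mid|j|\leqslant d-1\}$. Since $d\geqslant3$,
$$E(W)+E(W)\subset E(V)\subset[-\varepsilon,\varepsilon].$$
This contradicts Lemma \ref{L1.3}. Theorem \ref{T0.1} is proved.

\section{The prime $23$}\label{S3}

\subsection{The explicit formula}\label{S3.1}

For $3/8\leqslant a\leqslant1/2$, put
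$$A(a)=\int_0^\infty\Bigl(1-\frac1{\cosh ax}\Bigr)\frac{dx}{2\sinh(x/2)}.$$

\begin{Prop}\label{P3.1}
Let $L$ be a totally imaginary number field of degree $n$ and root discriminant
$\delta_L$. Suppose $\zeta_L$ has no zeros with $\Re s>1/2+a$, where
$3/8\leqslant a\leqslant1/2$. Then
$$\log\delta_L>3.7915-A(a)-\frac{2200}n.$$
\end{Prop}

\begin{proof}
Put
$$f(x)=e^{-x^2/640},\qquad F(x)=\frac{f(x)}{\cosh ax},\qquad
\Phi(s)=\int_{\R}F(x)e^{(s-1/2)x}dx.$$
Weil's explicit formula, in the form given in \cite{Po}, reads
\begin{align*}
n\log\delta_L={}&n(\gamma+\log8\pi)-n\int_0^\infty\frac{1-F(x)}{2\sinh(x/2)}\,dx
-4\int_0^\infty F(x)\cosh\frac x2\,dx\\
&+\sum_\rho\Phi(\rho)
+2\sum_{\mathfrak p}\sum_{m\geqslant1}
\frac{\log N\mathfrak p}{N\mathfrak p^{m/2}}F(m\log N\mathfrak p).
\end{align*}
Here $\gamma$ is Euler's constant, $\rho$ runs over the non-trivial zeros of
$\zeta_L$, and $\mathfrak p$ over the primes of $L$.

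The sum over primes is non-negative. By the hypothesis and the functional
equation, all $\rho$ lie in the strip $|\Re s-1/2|\leqslant a$. On its boundary,
$$\Re\Phi(1/2\pm a+it)=\int_\R f(x)\cos(tx)\,dx>0.$$
The function $\Phi$ is holomorphic and bounded in the strip, so
$\Re\Phi\geqslant0$ there. Hence the sum over zeros is non-negative too.

Next, $1-F(x)\leqslant(1-1/\cosh ax)+x^2/(640\cosh ax)$. For $x>0$,
$$\frac1{2\sinh(x/2)\cosh ax}
\leqslant\frac{2e^{-7x/8}}{(1-e^{-x})(1+e^{-3x/4})}
\leqslant\frac{2e^{-7x/8}}{1-e^{-2x}}.$$
Expanding the last expression in a geometric series, we get
\begin{align*}
\int_0^\infty\frac{x^2\,dx}{2\sinh(x/2)\cosh ax}
&\leqslant4\sum_{j\geqslant0}\Bigl(2j+\frac78\Bigr)^{-3}\\
&\leqslant4\Bigl(\frac87\Bigr)^3+4\Bigl(\frac8{23}\Bigr)^3
+\Bigl(\frac8{23}\Bigr)^2<6.3,
\end{align*}
where the terms with $j\geqslant2$ were bounded by an integral. So the first
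integral in the explicit formula is less than $A(a)+0.00985$.

Finally, $\cosh(x/2)/\cosh ax\leqslant e^{x/8}$ for $x\geqslant0$. Therefore
$$4\int_0^\infty F(x)\cosh\frac x2\,dx\leqslant4\int_\R e^{-x^2/640+x/8}dx
=4\sqrt{640\pi}\,e^{5/2}<2200.$$
Since $\gamma+\log8\pi>3.80138$, the proposition follows.
\end{proof}

\begin{Lem}\label{L3.2}
$A(3/8)<0.5094$ and $A(15/32)<0.6512$.
\end{Lem}

\begin{proof}
The substitution $c=\cosh(x/8)$ gives
$$A(3/8)=\int_1^\infty\frac{(2c+1)^2\,dc}{(c+1)c^2(2c^2-1)(4c^2-3)}.$$
The integrand equals
$$\frac1{c+1}+\frac1c+\frac1{3c^2}-\frac{4(c+1)}{2c^2-1}+\frac{32}{3(4c^2-3)}.$$
Hence
$$A(3/8)=\frac13-2\log2-2\sqrt2\log(1+\sqrt2)+\frac{16}{3\sqrt3}\log(2+\sqrt3)
=0.50931\ldots$$

The substitution $c=\cosh(x/2)$ gives $A(1/2)=\log2$. For $a=15/32$ we have
$\cosh(x/2)-\cosh ax=2\sinh(31x/64)\sinh(x/64)$. By the concavity of $\tanh$,
$$\frac{\cosh(x/2)-\cosh ax}{\cosh ax}\geqslant\frac x{32}\tanh\frac{31x}{64}
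\geqslant\frac{31x}{1024}\tanh\frac x2.$$
Therefore
$$A(1/2)-A(15/32)\geqslant\frac{31}{1024}\int_0^\infty\frac{x\,dx}{2\cosh^2(x/2)}
=\frac{31}{512}\log2.$$
So $A(15/32)\leqslant\frac{481}{512}\log2<0.6512$.
\end{proof}

\subsection{Proof of Theorem \ref{T0.2}}\label{S3.2}

Suppose $p=23$ and $G$ is exotic. Let $L$ be the field of points of
$G\times\mu_{23}$, and put $n=[L:\Q]$. This field is totally imaginary and
unramified outside $23$.

In case a), $L$ is tamely ramified, so $\log\delta_L<\log23<3.1355$. Proposition
\ref{P3.1} with $a=15/32$ gives
$$2200/n>3.7915-0.6512-3.1355>0.004.$$
In case b), Fontaine's bound gives $\log\delta_L<\frac{23}{22}\log23<3.2781$.
Proposition \ref{P3.1} with $a=3/8$ gives
$$2200/n>3.7915-0.5094-3.2781=0.004.$$
So $n<550000$ in both cases.

Let $S$ be the simple group of Theorem \ref{T0.1}. It is a non-abelian
composition factor of $\Gal(L/\Q)$, and therefore of $\Gal(L/\Q(\mu_{23}))$.
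Thus $|S|\leqslant n/22<25000$. The non-abelian simple groups of order less than
$25000$ have the following orders \cite{At}:
\begin{gather*}
60,\ 168,\ 360,\ 504,\ 660,\ 1092,\ 2448,\ 2520,\ 3420,\ 4080,\\
5616,\ 6048,\ 6072,\ 7800,\ 7920,\ 9828,\ 12180,\ 14880,\ 20160.
\end{gather*}
Only $6072$ is divisible by $23$, and the simple group of that order is
$\PSL_2(\F_{23})$. This contradicts parts b) and c) of Theorem \ref{T0.1}.
Theorem \ref{T0.2} is proved.

\begin{remark}
With the half-plane $\Re s>7/8$, test functions of the above shape reach root
discriminants up to $8\pi\exp(\gamma-A(3/8))=26.89\ldots$ The prime $29$ would
require $29^{29/28}=32.70\ldots$
\end{remark}

\subsection{Proof of Corollary \ref{C0.3}}\label{S3.3}

This last step is standard, cf.\ \cite{Fo}. Suppose first that $H$ is finite.
Every simple subquotient of $H(\bar\Q)$ is a subquotient of its $p$-torsion
submodule. So all simple constituents of $H$ are $\Z/p$ or $\mu_p$: use
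\cite{Fo} for $p\leqslant7$, and Theorem \ref{T0.1}b) or Theorem \ref{T0.2}b)
otherwise.

An extension $0\to\mu_p\to E\to\Z/p\to0$ over $\Z$ splits. Indeed, the fibre
over $1$ is a $\mu_p$-torsor, and $H^1_{\rm fl}(\Z,\mu_p)=0$. A $\Z$-point of
this fibre has order $p$, because $\mu_p(\Z)$ is trivial.

An extension $0\to\Z/p\to E\to\mu_p\to0$ is split over $\Z_p$ by the connected
component. So $E$ is killed by $p$, and its field of points is an unramified
extension of $\Q(\mu_p)$ of degree $1$ or $p$, with $\Gal(\Q(\mu_p)/\Q)$ acting
on its Galois group through $\omega^{-1}$. This extension is trivial. For
$p\geqslant5$ this follows from Herbrand's theorem and $B_2=1/6$; for $p=3$ the
class number is $1$. Hence the Galois module $E(\bar\Q)$ splits. Over $\Q_p$ the
splitting is unique, so it agrees with the one given by the connected component,
and it extends over $\Z$.

By d\'evissage, $H=H_1\times H_2$, where $H_1$ and the Cartier dual of $H_2$ are
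successive extensions of copies of $\Z/p$. These two group schemes are \'etale
over $\Z$, so they are constant by Minkowski's theorem.

There are no non-zero morphisms over $\Z$, in either direction, between constant
and diagonalizable group schemes of odd order. So the decomposition is
functorial. Applying it to the kernels of $p^n$ proves the statement for
$p$-divisible groups. \qed

\end{document}
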